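\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{Root numbers and Galois distinction for discrete series of $\Mp(2n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
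Let $E/F$ be a quadratic extension of $p$-adic fields and let $H$ be an $F$-form of $\Sp(2n,E)$, so that $H$ is isomorphic to $\Sp(2n,F)$ or to a quaternionic unitary group. The metaplectic cover $\Mp(2n,E)$ splits over $H$. For every genuine discrete series $\tau$ of $\Mp(2n,E)$, we compute the dimension of $\Hom_H(\tau,\C)$ from the enhanced Langlands parameter of $\tau$. It is zero or an explicit power of $2$, and the distinguished members of a packet are selected by symplectic root numbers. For $H=\Sp(2n,F)$ this answers, for discrete series, a question which Lu solved for $n=1$ and left conjectural in higher rank. Along the way we extend the character formula of Beuzart-Plessis for Galois multiplicities to the metaplectic group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathbf{H}$ be a reductive group over a $p$-adic field $F$, and let $E$ be a quadratic extension of $F$ with Galois involution $\theta$. A conjecture of Prasad (\cite{Pra}) describes the $\mathbf{H}(F)$-invariant linear forms on representations of $\mathbf{H}(E)$ in terms of Langlands parameters. For discrete series, Beuzart-Plessis (\cite{BP18}) expressed the number of such forms as an integral of the character over the elliptic classes of $\mathbf{H}(F)$. For classical groups, Beuzart-Plessis and Wan (\cite{BW}) then compared this integral with a twisted trace formula for $\GL(N)$. They obtained a necessary condition for a discrete packet to be distinguished, and they computed the sum of the multiplicities over the packet when each summand of the parameter is conjugate self-dual.

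Much less is known for covering groups. The basic example is $\Mp(2n,E)$, which splits over $\Sp(2n,F)$. Lu (\cite{Lu}) determined the multiplicities for $n=1$ by theta correspondence. In higher rank he gave a conjectural formula, related to Prasad's conjecture for $\mathrm{GSpin}(2n+1)$. Patel (\cite{Pat}) studied the restriction of representations of the double cover of $\GL(2,E)$ to $\GL(2,F)$ and to its inner form. In this paper we solve the problem for all discrete series of $\Mp(2n,E)$, for all $n$ and $p$, and for every $F$-form $H$ of $\Sp(2n,E)$, the quaternionic ones included. We do not consider representations outside the discrete series.

Let us describe the answer. Write $E=F(\delta)$ with $\delta^2\in F$, and fix a non trivial character $\psi$ of $E/F$. The form $H$ determines a class $c\in F^\times/F^{\times2}$, equal to $1$ for the standard $\Sp(2n,F)$, and $H$ is split exactly when $c$ is a norm from $E$. Set $\omega=(c,\cdot)_F$ and extend it to a unitary character $\mu$ of $E^\times$. By \cite{GS}, the choice of $\psi$ labels the genuine discrete series as $\tau_{\phi,\chi}$. Here $\phi$ is a sum of distinct irreducible symplectic representations $\phi_i$ of the Weil--Deligne group of $E$, and $\chi$ assigns a sign to each $\phi_i$. We prove that $\tau_{\phi,\chi}$ is $H$-distinguished if and only if $\phi\otimes\mu^{-1}$ is conjugate-orthogonal and
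\[\prod_{\phi_i\subset\phi''}\chi(\phi_i)=\epsilon(1/2,\phi'',\psi)\,\omega(-\delta^2)^{\dim\phi''/2}\]
for every subrepresentation $\phi''$ of $\phi$ such that $\phi''\otimes\mu^{-1}$ is conjugate self-dual. The multiplicity is then $2^{r_0}$, where $r_0$ is the number of $i$ for which $\phi_i\otimes\mu^{-1}$ is conjugate self-dual.

Our first main result (Theorem \ref{character formula}) is the analogue for $\Mp(2n,E)$ of the formula of \cite{BP18}. The spectral part of the argument follows that paper. For the geometric part we give a direct proof, which does not need Arthur's expression of characters as weighted orbital integrals. We also compute the character of the Weil representation on $H$ (Proposition \ref{splitting}). Together with the endoscopy of Li and Luo (\cite{Li11}, \cite{Luo}), this expresses each multiplicity through certain integrals $M(\phi)$ of stable characters of odd orthogonal groups, weighted by $\omega$ composed with the spinor norm.

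Our second main result (Theorem \ref{stable}) evaluates $M(\phi)$. The method of \cite{BW} gives its vanishing, and its value when all the $\phi_i\otimes\mu^{-1}$ are conjugate self-dual. The case where conjugate duality exchanges some summands was left open there, and we settle it by positivity. The function $M$ is supermultiplicative, which gives a lower bound. It also gives an upper bound, once $\phi$ is enlarged to a parameter for which the geometric lemma is sharp. The two bounds agree. The classification (Theorem \ref{main}) then follows by Fourier inversion on the component group.

\section{Notations and preliminaries}

\subsection{Notations}

The field $F$ is a finite extension of $\mathbb{Q}_p$, and $E,\delta,\theta,\psi$ are as above. We write $\eta$ for the quadratic character attached to $E/F$, and $(\ ,\ )_F$, $(\ ,\ )_E$ for the Hilbert symbols. One has $(a,b)_E=(N_{E/F}a,b)_F$ for $b\in F^\times$.

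We write $\gamma(q)$ for the Weil index with respect to $\psi$ of a quadratic form $q$ over $E$, and $\gamma(a)$ for that of $ax^2$. If $a\in F^\times$, then $\psi(ax^2)$ is trivial on $F$, which is its own annihilator. Hence $\gamma(a)=1$ for $a\in F^\times$, and $\gamma(ab)=\gamma(a)\gamma(b)(a,b)_E$ for all $a,b\in E^\times$.

Let $W$ be a symplectic space of dimension $2n$ over $E$. We set $G=\Sp(W)$ and denote by $\tG$ its metaplectic double cover. Commuting elements of $G$ have commuting lifts, and unipotent radicals lift uniquely (\cite{MVW}). The group $G$ acts on $\tG$ by conjugation. In expressions which do not depend on the choice of a lift of $g\in G$, we write $g$ for the lift.

We denote by $\Theta_\pi$ the character of a representation $\pi$, and by $D^G$ (or $D$) the absolute value of the Weyl discriminant. If $t$ lies in an $F$-form $H$ of a group $G$ over $E$, then $D^G(t)=D^H(t)^2$. In estimates, $C$ and $\varepsilon$ are positive constants which may change from line to line.

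\subsection{Conjugacy classes and measures}\label{classes}

Compact tori are given volume $1$. The set $\Gamma_\el$ of regular elliptic classes of a semisimple group gets the measure for which the maps from the elliptic maximal tori locally preserve measures.

Let $k$ be $F$ or $E$. Let $\PP_n(k)$ be the set of monic separable polynomials $P\in k[X]$ of degree $2n$ which are reciprocal, i.e. $X^{2n}P(1/X)=P(X)$. They do not vanish at $\pm1$. The algebra $L=k[x]=k[X]/(P)$ has an involution $\bar x=x^{-1}$. We denote its fixed algebra by $L^+$ and its norm one torus by $U_P$. Then
\[H^1(k,U_P)=(L^+)^\times/N_{L/L^+}L^\times=\{\pm1\}^{r(P)},\]
with one sign for each reciprocal irreducible factor of $P$. If $P''$ is a reciprocal divisor of $P$, we let $\kappa_{P''}$ be the product of the signs indexed by the factors of $P''$.

We call $P$ elliptic if $U_P$ is compact. We give $\PP_n(k)_\el$ the measure for which the characteristic polynomial maps on the tori $U_P$ locally preserve measures. Multiplication of polynomials then locally preserves measures.

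Take $P\in\PP_n(F)_\el$ and a factorization $P=P'P''$ into reciprocal polynomials \emph{over $E$}. Let $P_i$ be an irreducible factor of $P$ over $F$, with fields $L_i\supset L_i^+$. If $E$ does not embed in $L_i^+$, then $P_i$ divides $P'$ or $P''$. Otherwise $P_i=QQ^\theta$ with $Q$ reciprocal and irreducible over $E$. We say that $P_i$ is \emph{separated} if exactly one of $Q$, $Q^\theta$ divides $P''$.

\begin{LM}\label{separated}
The pull-back of the character $\kappa_{P''}$ of $H^1(E,U_P)$ to $H^1(F,U_P)$ is the product of the signs indexed by the separated factors. It is trivial if and only if $P'$ and $P''$ belong to $F[X]$.
\end{LM}
\begin{proof}
If $L_i^+\otimes E$ is a field, then every element of $L_i^+$ is a norm from $L_i\otimes E$, so the map $H^1(F,U_{P_i})\to H^1(E,U_{P_i})$ is trivial. Otherwise this map is the diagonal $\{\pm1\}\to\{\pm1\}^2$.
\end{proof}

\section{Local Langlands correspondence and endoscopy}

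This section only recalls known results. Those on packets rest on Arthur's classification \cite{Art13}.

\subsection{Parameters}\label{parameters}

A \emph{discrete parameter} is a sum $\phi=\phi_1\oplus\dots\oplus\phi_r$ of pairwise non isomorphic irreducible symplectic representations of $W_E\times\mathrm{SL}(2,\C)$. We write $\rho[a]$ for the tensor product of an irreducible representation $\rho$ of $W_E$ with the irreducible representation of dimension $a$ of $\mathrm{SL}(2,\C)$. The component group is $A_\phi=\{\pm1\}^r$, and we set $z=(-1,\dots,-1)$. An element $s\in A_\phi$ gives a decomposition $\phi=\phi'_s\oplus\phi''_s$, where $\phi''_s$ is the sum of the $\phi_i$ with $s_i=-1$.

Let $\omega$ be a character of $F^\times$ with $\omega^2=1$, and let $\mu$ be a unitary extension of $\omega$ to $E^\times$. For a self-dual representation $\phi$ we set
\[\phi^*=\phi^\theta\otimes(\omega\circ N_{E/F}).\]
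Thus $\phi^*\simeq\phi$ if and only if $\phi\otimes\mu^{-1}$ is conjugate self-dual. We say that $\phi$ is \emph{$\omega$-orthogonal} if $\phi\otimes\mu^{-1}$ is conjugate-orthogonal in the sense of \cite{GGP}. This does not depend on $\mu$.

A discrete parameter is $\omega$-orthogonal if and only if $*$ permutes the $\phi_i$ and each fixed $\phi_i$ is $\omega$-orthogonal. In this case we let $r_0$ be the number of fixed summands and $r_1$ the number of exchanged pairs. We let $A_\phi^*$ be the subgroup of $A_\phi$ fixed by $*$. Then $r=r_0+2r_1$ and $|A_\phi^*|=2^{r_0+r_1}$.

\subsection{Odd orthogonal groups}\label{orthogonal}

Let $V^+$ and $V^-$ be the split and non split quadratic spaces over $F$ of dimension $2n+1$ and discriminant $1$. Both become isomorphic over $E$ to the split space $V_E$. We denote the spinor norm by $\sn$. An element with characteristic polynomial $(X-1)P(X)$, $P\in\PP_n$, has spinor norm $P(-1)$ by the formula of Zassenhaus.

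The discrete series of $\SO(V_E)$ are the $\pi_{\phi,\chi}$, where $\phi$ is a discrete parameter of dimension $2n$ and $\chi$ is a character of $A_\phi$ with $\chi(z)=1$. The function $D^{1/2}\sum_\chi\Theta_{\pi_{\phi,\chi}}$ is stable, so it defines a function $\Psi_\phi$ on $\PP_n(E)$. This function is real valued, and bounded on compact subsets of the group. The correspondence is compatible with field automorphisms and quadratic twists, which gives
\begin{equation}\label{twist}
\Psi_{\phi^*}(P^\theta)=\omega(N_{E/F}P(-1))\,\Psi_\phi(P).
\end{equation}
For $t\in\SO(V_E)$ with polynomial $P$, the character relations \cite[Theorem 2.2.1]{Art13} read
\begin{equation}\label{SO relation}
D(t)^{1/2}\sum_{\chi(z)=1}\chi(s)\Theta_{\pi_{\phi,\chi}}(t)=\sum_{P=P'P''}\kappa_{P''}(\mathrm{C}(t))\,\Psi_{\phi'_s}(P')\Psi_{\phi''_s}(P'').
\end{equation}
The sum is over factorizations into reciprocal polynomials with $\deg P''=\dim\phi''_s$.

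We have used Waldspurger's formula for the transfer factor (\cite[Proposition 1.10]{Wal10}), of which we only need the following shape. Over either field $k$, the quadratic space is the sum of a line and of $L$ with a form $\tr_{L/k}(b\,y\bar y')$, and $t$ acts on $L$ by $x$. Then $\mathrm{C}(t)\in(L^+)^\times$ is $b$ times a universal rational expression in $x$ and the coefficients of $P$. In particular $\mathrm{C}(t)$ does not depend on the endoscopic datum, and it commutes with extension of scalars.

Over $F$, the map $t\mapsto\mathrm{C}(t)$ is a bijection from the classes with polynomial $P$ in $\SO(V^+)\sqcup\SO(V^-)$ onto $H^1(F,U_P)$. The transfer factor for $P''=P$ equals $1$ on the split group, and changing one sign exchanges $V^+$ and $V^-$. Hence
\begin{equation}\label{hasse}
t\in\SO(V^\pm)\iff\kappa_P(\mathrm{C}(t))=\pm1\qquad(\text{over }F).
\end{equation}

We also need the construction of discrete series of M{\oe}glin and Tadi\'c \cite{MT}, expressed in Arthur's parametrization in \cite{Xu}. We identify $\rho$ with the corresponding cuspidal representation, and write $\mathrm{St}_\rho[y,x]$ for the essentially square-integrable representation attached to the segment $\rho|\cdot|^y,\dots,\rho|\cdot|^x$. Let $\rho[a_1],\dots,\rho[a_k]$, with $a_1<\dots<a_k$, be the summands of $\phi$ involving $\rho$.
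\begin{itemize}
\item[(M1)] If $\chi$ has the same sign at $\rho[a_i]$ and $\rho[a_{i+1}]$, then $\pi_{\phi,\chi}$ embeds in $\mathrm{St}_\rho[\frac{1-a_i}{2},\frac{a_{i+1}-1}{2}]\rtimes\pi'$. Here $\pi'$ is the discrete series obtained by deleting these two summands.
\item[(M2)] If the signs alternate and the first one is $-1$, then the parameter of the partial cuspidal support of $\pi_{\phi,\chi}$ has exactly $k$ summands involving $\rho$. If the signs do not alternate, it has fewer than $k$.
\end{itemize}

\subsection{Metaplectic groups}\label{metaplectic}

Let $\Theta_\psi^\pm$ be the characters of the even and odd Weil representations of $\tG$. We denote by $\alpha$ the phase of $\Theta_\psi^++\Theta_\psi^-$, defined when $\det(g-1)\neq0$. We denote by $\beta$ the phase of $\Theta_\psi^+-\Theta_\psi^-$, defined when $\det(g+1)\neq0$. One has $\beta(1)=1$, and both functions are multiplicative with respect to orthogonal sums. We use the following formulas (\cite{Tho08}, \cite{Tho13}):
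\begin{equation}\label{W1}
\alpha(\tilde g)=\pm\gamma(1)^{2n-1}\gamma(\det(g-1)),
\end{equation}
\begin{equation}\label{W2}
\alpha(\tilde g\tilde h)=\alpha(\tilde g)\alpha(\tilde h)\,\gamma\big(w\mapsto c_0\la(C_g+C_h)w,w\ra\big).
\end{equation}
Here $C_g=(g+1)(g-1)^{-1}$, none of $g,h,gh$ has the eigenvalue $1$, and $c_0\in\mathbb{Q}^\times$ depends only on conventions. Formula (\ref{W2}) expresses that the Weyl symbol of $\tilde g$ is its character times $\psi(c_0\la C_gw,w\ra)$.

By \cite{GS}, the genuine discrete series of $\tG$ are the $\tau_{\phi,\chi}$, where $\phi$ is a discrete parameter of dimension $2n$ and $\chi$ is any character of $A_\phi$. For $\tilde t\in\tG$ with characteristic polynomial $P\in\PP_n(E)$, the main theorem of \cite{Luo} reads
\begin{equation}\label{Mp relation}
D^G(t)^{1/2}\sum_\chi\chi(s)\Theta_{\tau_{\phi,\chi}}(\tilde t)=\epsilon(1/2,\phi''_s,\psi)\sum_{P=P'P''}\Delta(P',P'';\tilde t)\,\Psi_{\phi'_s}(P')\,\Psi_{\phi''_s}(P''(-X)).
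\end{equation}

The transfer factor is that of \cite{Li11}. Write $\tilde t=\tilde t'\tilde t''$ according to $W=\ker P'(t)\oplus\ker P''(t)$. Then
\[\Delta(P',P'';\tilde t)=\Delta_0(P',P'')\,\beta(\tilde t')\,\alpha(\tilde t''),\]
where $\Delta_0$ is the value of $\kappa_{P''}$ at $P'(x)(-x)^{-\deg P'/2}P'(-1)\in E[X]/(P'')$. It has the cocycle property (\cite[Proposition 5.13]{Li11}): if $t_1$ and $t$ are stably conjugate and $\beta(\tilde t_1)=\beta(\tilde t)$, then
\[\Delta(P',P'';\tilde t_1)=\kappa_{P''}(\mathrm{inv}(t,t_1))\,\Delta(P',P'';\tilde t).\]

\section{Basic results on the pair $(\tG,H)$}

\subsection{The $F$-forms of $G$}\label{forms}

An $F$-form of $G$ is the group $H$ of fixed points of an involution $\theta(g)=JgJ^{-1}$. Here $J$ is a $\theta$-semilinear bijection of $W$ with $J^2=c\in F^\times$ and $\la Jv,Jw\ra=\nu\,\theta\la v,w\ra$. Then $\nu/c$ has norm $1$. By Hilbert's Theorem 90 we can rescale $J$ so that
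\[J^2=c,\qquad\la Jv,Jw\ra=c\,\theta\la v,w\ra.\]
This determines $J$ up to $F^\times$, hence $c$ up to squares. We set
\[\omega=(c,\cdot)_F,\qquad\epsilon_H=\omega(-\delta^2).\]

The group $H$ is the unitary group of a Hermitian form over the quaternion algebra $E\oplus EJ$. It is split if and only if $c$ is a norm from $E$, and the standard $\Sp(2n,F)$ has $c=1$. Such Hermitian forms are classified by their rank. Therefore $W$ is an orthogonal sum of planes with bases $(w_i,Jw_i)$ such that $\la w_i,Jw_i\ra=\delta$. This model also shows that every $c$ occurs.

We put on $W$ the norm
\[\Big\|\sum x_iw_i+y_iJw_i\Big\|=\max_i(|x_i|,|c|^{1/2}|y_i|).\]
It is multiplied by a constant under $J$, and it is proportional to its dual norm. The induced norms on the spaces $\Lambda^jW$ have the same two properties. We use the associated operator norms and set $\sigma(g)=\log\|g\|$, so that $\sigma(g)=\sigma(g^{-1})=\sigma(\theta g)\geq0$.

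\subsection{The splitting over $H$}

\begin{LM}\label{index}
Let $Y\in\mathfrak{sp}(W)$ be invertible and commute with $J$. Then the form $w\mapsto\la Yw,w\ra$ has Weil index $\epsilon_H^n\,\omega(\det Y)$.
\end{LM}
\begin{proof}
The symmetric form $B(v,w)=\la Yv,w\ra$ satisfies $B(Jv,Jw)=c\,\theta B(v,w)$. It comes from a skew-Hermitian form over $E\oplus EJ$, which we diagonalize. This writes $W$ as a $B$-orthogonal sum of non degenerate planes with bases $(v_i,Jv_i)$.

On such a plane set $a=B(v_i,v_i)$ and $b=B(v_i,Jv_i)$. Then $b\in F$, and the Gram determinant is $d_i=cN_{E/F}(a)-b^2\in F^\times$. If $a\neq0$, the Weil index of the plane is
\[\gamma(a)\gamma(ad_i)=(a,-d_i)_E=(N_{E/F}a,-d_i)_F=\omega(-d_i).\]
The last equality holds because $cN_{E/F}(a)-d_i=b^2$. If $a=0$, the plane is hyperbolic and its index is again $1=\omega(-d_i)$.

Let $\mathrm{Pf}$ be the Pfaffian of $\la\ ,\ \ra$ in the basis $(v_i,Jv_i)_i$. Applying $J$ to this basis gives $c^n\theta(\mathrm{Pf})=(-c)^n\mathrm{Pf}$, so $\mathrm{Pf}\in\delta^nF^\times$. The lemma follows since $\prod d_i=\mathrm{Pf}^2\det Y$.
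\end{proof}

\begin{prop}\label{splitting}
There is a unique continuous splitting $H\subset\tG$ such that
\[\alpha(t)=\epsilon_H^n\,\omega(\det(1-t))\]
for all $t\in H$ with $\det(1-t)\neq0$. For this splitting, $\beta(t)=\omega(\det(1+t))$ whenever $\det(1+t)\neq0$.
\end{prop}
\begin{proof}
For $t\in H$ one has $\det(1-t)\in F$. By (\ref{W1}), $\alpha$ takes the values $1$ and $-1$ on the two lifts of $t$, so the formula selects a lift $j(t)$ on a dense open subset of $H$. We have
\[C_g+C_h=2(g-1)^{-1}(gh-1)(h-1)^{-1}.\]
Hence (\ref{W2}) and Lemma \ref{index} give $j(g)j(h)=j(gh)$ whenever the three terms are defined. Such a map extends uniquely to a continuous homomorphism (\cite[Lemme 6]{Wei}).

The element $j(-1)$ acts by opposite scalars on the even and odd Weil representations. Therefore $\beta(j(t))$ is a constant multiple of $\alpha(j(-t))=\epsilon_H^n\omega(\det(1+t))$, and $\beta(1)=1$ gives the constant.
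\end{proof}

We always use this splitting. It is compatible with $J$-stable orthogonal decompositions of $W$. It is the only splitting unless $n=1$ and $H$ is compact, because $H$ is perfect in all other cases. For an irreducible genuine representation $\tau$ we set $m_H(\tau)=\dim\Hom_H(\tau,\C)$.

\subsection{Invariant linear forms on discrete series}

Let $K=\Sp(2n,O_E)$, let $K_m$ be its principal congruence subgroups, and let $\Xi$ be the Harish-Chandra function of $G$. We fix a splitting over some $K_{m_0}$, and view the smaller $K_m$ as subgroups of $\tG$. Two splittings over a group agree on squares, and the elements of $K_{m+C}$ are squares of elements of $K_m$. So for $m$ large these lifts are normalized by $K$ and agree with the lifts of unipotent radicals. Moreover $g^{-1}K_mg\subset K_{m'}$ holds in $\tG$ as soon as $m\geq m'+C(1+\sigma(g))$.

Let $\tau$ be a genuine discrete series. We use the following facts of harmonic analysis on covers (\cite{Li12}, \cite{BJ}). By Casselman's criterion, the matrix coefficients of $\tau$ are $O(\Xi e^{-\varepsilon\sigma})$. They are cusp forms. The character $\Theta_\tau$ is locally constant on the regular set, and $(D^G)^{1/2}\Theta_\tau$ is locally bounded.

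We also use two facts on the linear pair $(G,H)$ (\cite{BP18}). The function $\Xi(1+\sigma)^{-d}$ is integrable on $H$ for $d$ large. The representation $L^2(H\backslash G)$ is tempered, so its smooth matrix coefficients are $O(\Xi)$.

Fix $v\in\tau$, scaled so that $\int_G\la u,\tau(g)v\ra\la\tau(g)v,u'\ra dg=\la u,u'\ra$ for all $u,u'$. Set $f(g)=\la\tau(g)v,v\ra$. The next proof is that of \cite{BP18} for linear groups, and its first step goes back to \cite{KT}.

\begin{prop}\label{spectral}
The function $k(g)=\int_Hf(g^{-1}hg)dh$ is non negative, and $\int_{H\backslash G}k(g)dg=m_H(\tau)$.
\end{prop}
\begin{proof}
For $\ell\in\Hom_H(\tau,\C)$ set $\ell_v(g)=\ell(\tau(g)v)$. We first show that $|\ell_v|\in L^2(H\backslash G)$.

By \cite{BO}, $G$ is a finite union of sets $HA^+\Omega$, with $\Omega$ compact and $A^+$ a chamber of a $\theta$-split torus. There is a parabolic subgroup $Q$ such that $HQ$ is open and the maps $q\mapsto a^{-1}qa$, $a\in A^+$, are equicontinuous on $Q$. Hence for $m$ large,
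\[\ell(\tau(ka)v')=\ell(\tau(a)v')\qquad(k\in K_m,\ a\in A^+,\ v'\in\tau(\Omega)v).\]
So $\ell_v$ agrees on $A^+\Omega$ with a matrix coefficient of $\tau$. The volume of $H\backslash Ha\Omega$ is $O(\mathrm{vol}(KaK))$, and square-integrability follows.

We can thus put on $\Hom_H(\tau,\C)$ the inner product $(\ell,\ell')=\int_{H\backslash G}\ell_v\overline{\ell'_v}$. For $u\in\tau$, define an invariant form by $\ell^u(v')=\int_H\la\tau(h)v',u\ra dh$. Then
\[(\ell,\ell^u)=\int_G\ell(\tau(g)v)\la u,\tau(g)v\ra dg=\ell(u).\]
Let us justify this. Take $K_m$ fixing $u$. The function $g\mapsto\int_{K_m}|\ell_v(kg)|dk$ is a smooth matrix coefficient of $L^2(H\backslash G)$, so it is $O(\Xi)$ and the integral converges absolutely. We may then replace $\ell$ by its $K_m$-average and apply the Schur relations.

Consequently $\ell^u(u)=\sum_i|\ell_i(u)|^2$ for an orthonormal basis $(\ell_i)$. Taking $u=\tau(g)v$ gives $k(g)=\sum_i|\ell_i(\tau(g)v)|^2$, and we integrate over $H\backslash G$.
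\end{proof}

\section{A character formula for the multiplicity}

\subsection{Truncation}

Set $\varrho_j=j(2n-j)$. For $N\geq1$, let $u_N$ be the characteristic function of the set of $g\in G$ such that
\[\log\|\Lambda^j(\theta(g)^{-1}g)\|\leq2N\varrho_j\qquad(1\leq j\leq n).\]
These functions have compact support in $H\backslash G$ and increase with $N$. One has $u_N(g)=1$ if $\sigma(g)\leq N$. By Proposition \ref{spectral} and the Weyl integration formula on $H$,
\begin{equation}\label{limit}
m_H(\tau)=\lim_{N\to\infty}\sum_T\frac{1}{|W(H,T)|}\int_TD^H(t)\Phi_N(t)dt,\qquad\Phi_N(t)=\int_{T\backslash G}f(g^{-1}tg)u_N(g)dg,
\end{equation}
where $T$ runs over the maximal tori of $H$ up to conjugacy.

Fix $T$ and let $S=T(E)$ be its centralizer in $G$. For $g\in G$ and regular $t\in S$ we set
\[\sigma_S(g)=\min_{s\in S}\sigma(sg),\qquad\lambda(t)=1+\sigma(t)+|\log D^G(t)|,\qquad w_N(g)=\int_{T\backslash S}u_N(sg)ds.\]
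Then $\Phi_N(t)=\int_{S\backslash G}f(g^{-1}tg)w_N(g)dg$. If $u_N(sg)=1$, then $\sigma(\theta(s)^{-1}s)\ll N+\sigma(g)$. Hence
\begin{equation}\label{weight}
w_N(g)\ll(N+\sigma_S(g))^n.
\end{equation}

\begin{LM}\label{trivial bound}
For regular $t\in S$ and $R\geq0$,
\[D^G(t)^{1/2}\int_{\substack{g\in S\backslash G\\ \sigma_S(g)\geq R}}|f(g^{-1}tg)|(N+\sigma_S(g))^ndg\ll(N+\lambda(t))^n\min\big(e^{-\varepsilon\sigma(t)},e^{C\lambda(t)-\varepsilon R}\big).\]
\end{LM}
\begin{proof}
Comparing eigenvalues gives $\sigma(t)\ll1+\sigma(g^{-1}tg)$. The morphism $S\backslash G\times S_{\mathrm{reg}}\to G_{\mathrm{reg}}$ is finite, so $\sigma_S(g)\ll\sigma(g^{-1}tg)+\lambda(t)$ by \cite[Section 18]{Kot}. For $d$ large, the normalized orbital integrals of $\Xi(1+\sigma)^{-d}$ are bounded (Harish-Chandra, see \cite{Clo}). The lemma now follows from $|f|\ll\Xi e^{-\varepsilon\sigma}$.
\end{proof}

\subsection{Elliptic tori}

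We denote by $e_m$ the orthogonal projector onto $\tau^{K_m}$. We need an estimate which is uniform in $m$.

\begin{LM}\label{tail}
For $m$ large and all $N$, one has $\int_{\sigma(g)\geq N}\|e_m\tau(g)v\|^2dg\ll e^{Cm-\varepsilon N}$.
\end{LM}
\begin{proof}
Let $U_0$ be the standard maximal unipotent subgroup, and let $a$ run over the diagonal elements which contract $U_0$. By the Cartan decomposition, it is enough to show for each of the finitely many $v'\in\tau(K)v$ that
\[\mathrm{vol}(KaK)\,\|e_m\tau(a)v'\|^2\ll e^{Cm-\varepsilon\sigma(a)}.\]
Set $U_a=a^{-1}(K_m\cap U_0)a$. Then $\mathrm{vol}(KaK)\ll e^{Cm}\mathrm{vol}(U_a)$, and
\[\|e_m\tau(a)v'\|^2\leq\mathrm{vol}(U_a)^{-1}\int_{U_a}\la\tau(u)v',v'\ra du.\]

Choose a simple root whose absolute value at $a$ is smallest, and let $MU$ be the corresponding maximal parabolic subgroup. Then $U_a=(U_a\cap M)(U_a\cap U)$, and $U_a$ contains all $u\in U$ with $\sigma(u)\leq\varepsilon\sigma(a)-Cm$. By cuspidality, the integral over $U_a$ is the negative of the integral over $(U_a\cap M)(U\smallsetminus U_a)$. On this last set $\sigma\geq\varepsilon\sigma(a)-Cm$. Since $\Xi(1+\sigma)^{-d}$ is integrable on $U_0$ for $d$ large (\cite[II.4.5]{Wal03}), the integral is $O(e^{Cm-\varepsilon\sigma(a)})$.
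\end{proof}

\begin{prop}\label{elliptic}
Suppose that $T$ is compact. There are constants $C,\varepsilon$ and integers $m=m(N)$ tending to infinity such that, for regular $t\in T$ and $N\geq C\lambda(t)$, the function $D^G$ is constant on $tK_{2m}$ and
\[D^H(t)\,\big|\Phi_N(t)-\tr(\tau(t)e_{2m})\big|\ll e^{-\varepsilon N}.\]
\end{prop}
\begin{proof}
As $T$ is compact, $\theta$ acts by inversion on the maximal $F$-split subtorus of $S$. Hence $\|\Lambda^j(\theta(s)^{-1}s)\|\asymp\|\Lambda^js\|^2$ on $S$. Let $k\in K_m$ and $g=sg_0$. Then
\[\|\Lambda^j(\theta(kg)^{-1}kg)-\Lambda^j(\theta(g)^{-1}g)\|\ll e^{C\sigma(g_0)-\varepsilon m}\|\Lambda^js\|^2,\]
whereas $\|\Lambda^j(\theta(g)^{-1}g)\|\gg e^{-C\sigma(g_0)}\|\Lambda^js\|^2$. By the ultrametric inequality,
\begin{equation}\label{invariance}
u_N(kg)=u_N(g)\quad\text{if }k\in K_m\text{ and }m\geq C(1+\sigma_S(g)).
\end{equation}
The case $g_0=1$ shows that $\|\theta(ks)^{-1}ks\|=\|\theta(s)^{-1}s\|$ for $m$ large. So the bound (\ref{weight}) also holds for $\int_Su_N(ksg)ds$, uniformly in $k\in K_m$.

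Set $R=\varepsilon_1N$ and $m=\lceil C_1R\rceil$, where $C_1$ is large and $\varepsilon_1$ will be chosen small in terms of $C_1$. We may assume $\lambda(t)\leq R$. Consider the map $(k,y)\mapsto t^{-1}k^{-1}tyk$ on $G\times S$. Its differential at $(1,1)$ has a right inverse of norm $e^{O(\lambda(t))}$, and its Taylor coefficients are bounded uniformly in $t\in T$. By the $p$-adic inverse function theorem, every $t'\in tK_{2m}$ can be written
\[t'=k^{-1}tyk,\qquad k\in K_m,\ y\in S\cap K_m.\]
This equality holds in $\tG$, and $D^G(ty)=D^G(t)$. It gives
\[\int_Gf(g^{-1}t'g)u_N(g)dg=\int_Gf(g^{-1}tyg)u_N(k^{-1}g)dg.\]

If $\sigma_S(g)\leq R$, then $g^{-1}yg$ fixes $v$ and (\ref{invariance}) applies, so the last integrand equals $f(g^{-1}tg)u_N(g)$. On the remaining $g$ we apply Lemma \ref{trivial bound} to $t$ and to $ty$. Averaging over $t'$, we obtain
\[D^H(t)\Big|\Phi_N(t)-\int_G\la\tau(t)e_{2m}\tau(g)v,\tau(g)v\ra u_N(g)dg\Big|\ll N^ne^{C\lambda(t)-\varepsilon R}.\]

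Without the factor $u_N$, this integral equals $\tr(\tau(t)e_{2m})$ by the Schur relations. The integrand is bounded by $\|e_{2m}\tau(g)v\|\,\|e_{2m}\tau(t^{-1}g)v\|$. By Lemma \ref{tail} and the Cauchy--Schwarz inequality, removing $u_N$ costs $O(e^{Cm-\varepsilon N})$. This decays exponentially in $N$ if $\varepsilon_1$ is small enough.
\end{proof}

\subsection{Non elliptic tori}

The first step below is a variant of the main geometric lemma of \cite[Section 4]{Art91}. The third is the convexity argument behind the descent formula of \cite{Art88}.

\begin{prop}\label{non elliptic}
Suppose that $T$ is not compact. There are constants $C,\varepsilon$ such that $D^H(t)|\Phi_N(t)|\ll e^{-\varepsilon N}$ for regular $t\in T$ and $N\geq C\lambda(t)$.
\end{prop}
\begin{proof}
Write $W=W_0\oplus\bigoplus_{i=1}^k(W_i\oplus W_{-i})$. Here $W_i$ and $W_{-i}$ are irreducible isotropic $S$-modules in duality, and $S$ acts on $W_0$ through a compact group. Set $\fa=\mathbb{R}^k$. Define $\mathrm{z}:S\to\fa$ by taking the logarithms of the absolute values of the eigenvalues on $W_1,\dots,W_k$. The involution $\theta$ acts on $\fa$. Its fixed space $\fa^+$ is spanned by $\mathrm{z}(T)$, so it is nonzero.

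Let $X$ run over the nonzero isotropic sums of spaces $W_i$, $i\neq0$, and let $X^\vee$ be the dual sum. Define $\xi_X\in\fa^*$ by $\xi_X(\mathrm{z}(s))=\log|\det(s|X)|$. For $j=\dim X$, let $v_X$ be a generator of $\Lambda^jX$. Let $p_X$ be the projector of $\Lambda^jW$ onto this line given by the decomposition of $W$. Set
\[h_X(g)=\log\frac{\|g^{-1}v_X\|}{\|v_X\|}+\frac12\log\|p_X\|.\]
The projector $p_X$ is a multiple of $w\mapsto\la w,v_{X^\vee}\ra v_X$. So the two properties of the norm in Section \ref{forms} give
\[\log\|\theta(g)^{-1}p_Xg\|=h_{JX}(g)+h_{X^\vee}(g).\]
Also $h_X(sg)=h_X(g)-\xi_X(\mathrm{z}(s))$ for $s\in S$. In Steps 1 to 3 we assume that $N$ is large and that $\sigma_S(g)\leq\varepsilon_1N$, with $\varepsilon_1$ small.

\emph{Step 1: $u_N(g)=1$ if and only if $h_{JX}(g)+h_{X^\vee}(g)\leq2N\varrho_{\dim X}$ for all $X$.}

Write $g=sg_0$ with $\sigma(g_0)=\sigma_S(g)$. Set $y=\theta(s)^{-1}s$ and $R=1+\sigma(g_0)$. Let $y_1\geq\dots\geq y_{2n}$ be the logarithms of the absolute values of the eigenvalues of $y$, and set $Y_j=y_1+\dots+y_j=Y_{2n-j}$. Then
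\[\log\|\Lambda^j(\theta(g)^{-1}g)\|=Y_j+O(R),\qquad\log\|\theta(g)^{-1}p_Xg\|=\xi_X(\mathrm{z}(y))+O(R).\]
If $j\leq n$ and $y_j>y_{j+1}$, then $Y_j=\xi_X(\mathrm{z}(y))$ for a unique $X$ of dimension $j$. The sequence $Y_j$ is affine between such breaks, and $\varrho_j$ is concave. So each of the two systems of inequalities implies $Y_j\leq2N\varrho_j+O(R)$ for all $j$, and we may assume this.

Fix $j\leq n$. If $Y_j\leq2N\varrho_j-CR$, then the inequalities of index $j$ hold in both systems. Otherwise
\[y_j-y_{j+1}=2Y_j-Y_{j-1}-Y_{j+1}\geq4N-O(R).\]
Then $\Lambda^jy$ equals $\det(y|X)p_X$ up to a relative error $e^{-4N+O(R)}$, where $X$ corresponds to the break at $j$. By the ultrametric inequality, $\|\Lambda^j(\theta(g)^{-1}g)\|=\|\theta(g)^{-1}p_Xg\|$. The other $X$ of dimension $j$ give smaller norms. So the inequalities of index $j$ in the two systems are equivalent.

\emph{Step 2: $u_N(g)=1$ if and only if $\fa^+$ meets the polytope}
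\[\Pi(g)=\{Z\in\fa:\ \xi_X(Z)\leq N\varrho_{\dim X}-h_X(g)\ \text{for all }X\}.\]

The cones spanned by the $\xi_X$, for $X$ in a chain $\fc$, form a complete simplicial fan, stable under $-\theta$. The sequence $\varrho_j$ is strictly concave, and increasing for $j\leq n$. Hence the function which is linear on each cone and takes the value $\varrho_{\dim X}$ at $\xi_X$ is strictly convex across each wall.

We have $\Pi(sg_0)=\Pi(g_0)+\mathrm{z}(s)$ and $h_X(g_0)=O(R)$. It follows that $\Pi(g)$ has this fan as its normal fan, with support numbers $N\varrho_{\dim X}-h_X(g)$. The polytope $\Pi(g)-\theta\Pi(g)$ has the same normal fan, and its support number at $\xi_{X^\vee}$ is $2N\varrho_{\dim X}-h_{X^\vee}(g)-h_{JX}(g)$. By Step 1, $u_N(g)=1$ if and only if $\Pi(g)\cap\theta\Pi(g)\neq\emptyset$. This intersection is convex and $\theta$-stable, so it is non empty if and only if it meets $\fa^+$.

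\emph{Step 3: decomposition of the weight.}

Let $\mathrm{pr}:\fa\to\fa/\fa^+$ be the projection. By Step 2, $w_N(g)$ is the volume of the set of $s\in T\backslash S$ such that $-\mathrm{pr}(\mathrm{z}(s))\in\mathrm{pr}(\Pi(g))$.

Choose a linear form $\zeta$ on $\fa$ in general position with respect to the fan and to $\fa^+$. It attains its maximum on each fibre of $\Pi(g)\to\mathrm{pr}(\Pi(g))$ at a single point. A point of the open face indexed by $\fc$ is such a maximum if and only if $\zeta|_{\fa^+}$ lies in the cone spanned by the $\xi_X|_{\fa^+}$, $X\in\fc$. The set $\mathcal{C}$ of these chains does not depend on $g$. It does not contain the empty chain, because $\fa^+\neq0$. Thus $\mathrm{pr}(\Pi(g))$ is the disjoint union of the projections of the open faces indexed by $\mathcal{C}$. Accordingly
\[w_N(g)=\sum_{\fc\in\mathcal{C}}w_{N,\fc}(g).\]

\emph{Step 4: conclusion.}

For any $g\in G$ and any maximal chain $\fc'$, the equations $\xi_X(Z)=N\varrho_{\dim X}-h_X(g)$, $X\in\fc'$, define a point $Z_{\fc'}(g)$. In Step 3, the open face indexed by $\fc$ is the relative interior of the convex hull of the $Z_{\fc'}(g)$ with $\fc'\supset\fc$. We use this description to define $w_{N,\fc}$ on all of $S\backslash G$. This function satisfies (\ref{weight}).

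Let $MU$ be the proper parabolic subgroup stabilizing $\fc$, with $S\subset M$. The group $U$ fixes $v_X$ for every $X$ in a chain containing $\fc$, so $w_{N,\fc}$ is left $U$-invariant. For regular $t'\in M$, the map $u\mapsto t'^{-1}u^{-1}t'u$ is a bijection of $U$ with constant Jacobian. Since $f$ is a cusp form, the Iwasawa decomposition gives
\[\int_{S\backslash G}f(g^{-1}tg)w_{N,\fc}(g)dg=0.\]
We may therefore replace $w_N$ by $w_N-\sum_\fc w_{N,\fc}$ in $\Phi_N(t)$. This function vanishes for $\sigma_S(g)\leq\varepsilon_1N$, and Lemma \ref{trivial bound} ends the proof.
\end{proof}

\subsection{The formula}

\begin{thm}\label{character formula}
For every genuine discrete series $\tau$ of $\tG$,
\[m_H(\tau)=\int_{\Gamma_\el(H)}D^H(t)\Theta_\tau(t)dt.\]
\end{thm}
\begin{proof}
The number $\tr(\tau(t)e_{2m})$ is the mean value of $\Theta_\tau$ on $tK_{2m}$. By Propositions \ref{elliptic} and \ref{non elliptic}, $\Phi_N(t)$ tends to $\Theta_\tau(t)$ if $T$ is compact, and to $0$ otherwise. Moreover
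\[D^H(t)|\Phi_N(t)|\ll\lambda(t)^ne^{-\varepsilon\sigma(t)}\]
uniformly in $N$. For $N\leq C\lambda(t)$ this is Lemma \ref{trivial bound} with $R=0$. For $N\geq C\lambda(t)$ it follows from the two propositions and the local boundedness of $(D^G)^{1/2}\Theta_\tau$. The majorant is integrable on $T$, so we can pass to the limit in (\ref{limit}).
\end{proof}

\section{Computation of the stable integrals}

In this section $\omega$ is any character of $F^\times$ with $\omega^2=1$. For a discrete parameter $\phi$ of dimension $2n$ we set
\[M(\phi)=\int_{\PP_n(F)_\el}2^{r(P)}\,\omega(P(-1))\,\Psi_\phi(P)\,dP,\]
where $r(P)$ is computed over $F$. We put $M(0)=1$.

\subsection{Positivity}

For a representation $\pi$ of $\SO(V_E)$, set $m^\pm(\pi)=\dim\Hom_{\SO(V^\pm)}(\pi,\omega\circ\sn)$ and $m(\pi)=m^+(\pi)+m^-(\pi)$. If $\pi$ is a discrete series, the formula of \cite{BP18} (see also \cite[Corollary 1.4]{BW}) is
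\begin{equation}\label{BP}
m^\pm(\pi)=\int_{\Gamma_\el(\SO(V^\pm))}D^{\SO(V^\pm)}(t)\,\Theta_\pi(t)\,\omega(\sn(t))\,dt.
\end{equation}

\begin{prop}\label{positivity}
Let $\phi\neq0$ be a discrete parameter.
\begin{enumerate}
\item For $s\in A_\phi$, one has $\sum_{\chi(z)=1}\chi(s)m(\pi_{\phi,\chi})=M(\phi'_s)M(\phi''_s)$.
\item $M(\phi)$ is an even non negative integer, and $M(\phi)\geq M(\phi'_s)M(\phi''_s)$ for all $s$.
\item If $\phi=\phi_1\oplus\phi_1^*$, then $M(\phi)\geq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Insert (\ref{SO relation}) in (\ref{BP}) and add the results for $V^+$ and $V^-$. Above a given $P$, the class of $\mathrm{C}(t)$ runs once over $H^1(F,U_P)$. By Lemma \ref{separated}, the sum of the $\kappa_{P''}(\mathrm{C}(t))$ equals $2^{r(P')+r(P'')}$ if $P',P''\in F[X]$, and vanishes otherwise. This proves (1).

Taking $s=1$ gives $M(\phi)=\sum_\chi m(\pi_{\phi,\chi})$, and the inequality in (2) follows. Each of the groups $\SO(V^\pm)$ has $2^{r(P)-1}$ classes above $P$, so each contributes $M(\phi)/2$ to this sum. This proves (2).

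For (3), take $s$ with $\phi''_s=\phi_1^*$, and subtract the results for $V^+$ and $V^-$. By (\ref{hasse}) and Lemma \ref{separated}, only the factorizations in which every factor is separated survive. These are $P=QQ^\theta$, with $Q\in\PP_{n/2}(E)_\el$ prime to $Q^\theta$. The groups $U_P(F)$ and $U_Q(E)$ coincide, so the measures correspond. Using (\ref{twist}), we get
\[\sum_{\chi(z)=1}\chi(s)\big(m^+(\pi_{\phi,\chi})-m^-(\pi_{\phi,\chi})\big)=\int_{\PP_{n/2}(E)_\el}2^{r(Q)}\,\Psi_{\phi_1}(Q)^2\,dQ.\]
This is positive by the orthogonality relations for discrete series. So $M(\phi)\neq0$, and (3) follows from (2).
\end{proof}

\subsection{Comparison with $\GL(2n)$}

For $\omega\in\{1,\eta\}$, the next proposition is \cite[Theorems 1.6 and 1.7]{BW}. We deduce the general case from the general results of that paper, by its method.

\begin{prop}\label{GL}
Let $\phi=\phi_1\oplus\dots\oplus\phi_r$ be a discrete parameter. If $\phi$ is not $\omega$-orthogonal, then $M(\phi)=0$. If every $\phi_i$ is $\omega$-orthogonal, then $M(\phi)=2^r$.
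\end{prop}
\begin{proof}
Below, $c_1,c_2,\dots$ are positive constants which do not depend on $\phi$ or $\omega$, the dimension $2n$ being fixed.

Let $\mathcal{B}_k$ be the twisted space of non degenerate bilinear forms on $k^{2n}$. For $y\in\mathcal{B}_k$, let $P_y$ be the characteristic polynomial of $-{}^ty^{-1}y$. Since $\det(y-{}^ty)$ is a square, $P_y(-1)\equiv\det y$ modulo squares. The elliptic classes above $P$ are the forms $\tr_{L/k}(b\,w\bar w')$ with $-b/\bar b=x$, where $b$ is taken modulo norms. There are $2^{r(P)}$ of them, and their centralizer is $U_P$. Replacing $b$ by $ub$, with $u\in U_P$, replaces $x$ by $u^2x$. So the Jacobian of $y\mapsto P_y$ is a fixed power of $|2|_k$.

Let $\Pi$ be the tempered representation of $\GL(2n,E)$ with parameter $\phi$. By \cite[Theorem 2.2.1]{Art13}, it has a unitary extension $\widetilde\Pi$ to $\mathcal{B}_E$ such that $D(y)^{1/2}\Theta_{\widetilde\Pi}(y)=c_1\Psi_\phi(P_y)$. This extension is elliptic. We use three results.
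\begin{itemize}
\item[(a)] (\cite[Section 2.14]{BW}.) For every neighborhood $\Omega$ of $\Pi$ in the tempered dual, there is a strongly cuspidal Harish-Chandra Schwartz function $\varphi$ on $\mathcal{B}_E$ with spectral support in $\Omega$ and with quasi-character $\Theta_\varphi=\Theta_{\widetilde\Pi}$.
\item[(b)] (The twisted form of \cite[Theorem 1.3]{BW}.) Let $R(\varphi)$ be the action of such a $\varphi$ on $L^2(\GL(2n,F)\backslash\GL(2n,E),\omega\circ\det)$. The truncated integrals of its kernel over the diagonal converge to
\[I(\varphi)=\int_{\Gamma_\el(\mathcal{B}_F)}D^{\mathcal{B}_F}(y)\,\Theta_\varphi(y)\,\omega(\det y)\,dy.\]
\item[(c)] (\cite{BP21}, twisted by $\mu$.) This $L^2$-space is a direct integral of tempered representations whose parameters become conjugate-orthogonal after twisting by $\mu^{-1}$. If this twisted parameter is a sum of distinct irreducible conjugate-orthogonal representations, then the representation occurs discretely, with multiplicity one.
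\end{itemize}
The preceding paragraphs give $I(\varphi)=c_2M(\phi)$.

The representations near $\Pi$ have parameters $\bigoplus\phi_j|\cdot|^{it_j}$, with $t_j$ real and small. Suppose that $\Omega$ is small and that such a parameter satisfies the condition in (c). Then $*$ permutes the $\phi_j$, and for each fixed $\phi_j$ we have $t_j=0$ and $\phi_j$ is $\omega$-orthogonal. So if $\phi$ is not $\omega$-orthogonal, then $R(\varphi)=0$ and $M(\phi)=0$.

Suppose now that every $\phi_j$ is $\omega$-orthogonal. Then $\Pi$ is the only point of $\Omega$ satisfying the condition in (c). Hence $R(\varphi)$ acts on the copy of $\Pi$ by $\widetilde\Pi(\varphi)$, up to a scalar of modulus $1$, and by zero on its orthogonal complement. It has finite rank, so $|I(\varphi)|=|\tr\,\widetilde\Pi(\varphi)|$.

The regular orbital integrals of $\varphi$ vanish off the elliptic set, and are given by $\Theta_\varphi$ on it. The Weyl integration formula and the orthogonality relations on $\SO(V_E)$ give
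\[\tr\,\widetilde\Pi(\varphi)=c_3\int_{\PP_n(E)_\el}2^{r(P)}\Psi_\phi(P)^2dP=c_32^r.\]
As $M(\phi)\geq0$, we get $M(\phi)=c_42^r$. For $\omega=\eta$ and $\phi=\mathbf{1}[2n]$, \cite[Theorem 1.7]{BW} gives $M(\phi)=2$. Hence $c_4=1$.
\end{proof}

\subsection{Exchanged pairs}

We use the geometric lemma for Galois pairs (\cite[Theorem 4.2 and Corollary 6.9]{Off}). It bounds the dimension of the space of equivariant linear forms on an induced representation by a sum over the orbits on the flag variety. The term of an orbit counts the linear forms on a normalized Jacquet module of the inducing representation which are equivariant under the reductive part of the stabilizer. No modulus character appears.

Let $\rho$ be irreducible and self-dual, with $\rho^*\not\simeq\rho$. If $\rho[a]$ is symplectic, we set $\phi_{\rho,a}=\rho[a]\oplus\rho^*[a]$.

\begin{LM}\label{factorization}
Let $\phi=\phi_0\oplus\phi_{\rho,a}\oplus\phi_{\rho,a'}$ be an $\omega$-orthogonal discrete parameter. Then
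\[M(\phi)=M(\phi_0)\,M(\phi_{\rho,a}\oplus\phi_{\rho,a'}).\]
\end{LM}
\begin{proof}
By Proposition \ref{GL}, the product $M(\phi'_s)M(\phi''_s)$ vanishes unless $s\in A_\phi^*$. By Proposition \ref{positivity}(1) and Fourier inversion,
\begin{equation}\label{depends}
m(\pi_{\phi,\chi})\ \text{depends only on}\ \chi|_{A_\phi^*}.
\end{equation}
Let $s$ be such that $\phi'_s=\phi_0$. It is enough to prove that $m(\pi_{\phi,\chi})=0$ when $\chi(s)=-1$. Indeed, the sums in Proposition \ref{positivity}(1) for $s$ and for $1$ are then equal.

By (\ref{depends}), we may change the signs of $\chi$ at $\rho[b]$ and $\rho^*[b]$ simultaneously, for any $b$. So we may assume that the signs at the summands $\rho[b]$ alternate, starting with $-1$. The signs at the summands $\rho^*[b]$ then do not alternate. Otherwise the product of the signs at $\rho[b]$ and $\rho^*[b]$ would be independent of $b$, and $\chi(s)$ would be $1$.

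Let $\pi_0$ be the partial cuspidal support of $\pi_{\phi,\chi}$. By (M2), its parameter has more summands involving $\rho$ than $\rho^*$, so it is not $\omega$-orthogonal. Propositions \ref{positivity} and \ref{GL} give $m(\pi_0)=0$.

Now $\pi_{\phi,\chi}$ is a quotient of a representation induced from a cuspidal representation $\Sigma\otimes\pi_0$ of a Levi subgroup. By cuspidality, an orbit contributes to the geometric lemma only if the corresponding conjugate of this Levi subgroup is defined over $F$. The stabilizer then contains an $F$-form of the orthogonal factor, on which $\sn$ restricts to the spinor norm. Since $m(\pi_0)=0$, no orbit contributes.
\end{proof}

\begin{LM}\label{upper}
If $a<a'$, then $M(\phi_{\rho,a}\oplus\phi_{\rho,a'})\leq4$.
\end{LM}
\begin{proof}
Set $\phi=\phi_{\rho,a}\oplus\phi_{\rho,a'}$, $x=(a-1)/2$ and $x'=(a'-1)/2$. Consider the representation
\[\Sigma=\mathrm{St}_\rho[-x',x]\times\mathrm{St}_{\rho^*}[-x',x]\]
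of $\GL(n,E)$. Let $\mathcal{X}$ be the set of the four characters $\chi$ which have equal signs at $\rho[a],\rho[a']$ and equal signs at $\rho^*[a],\rho^*[a']$. Apply (M1) twice and take contragredients. As the $\pi_{\phi,\chi}$ are self-dual and distinct, $\bigoplus_{\chi\in\mathcal{X}}\pi_{\phi,\chi}$ is a quotient of $\Sigma\rtimes1$.

The eight characters with $\chi(z)=1$ fall into two classes of four, according to their restriction to $A_\phi^*$. Each class contains two elements of $\mathcal{X}$. By (\ref{depends}),
\[M(\phi)=2\sum_{\chi\in\mathcal{X}}m(\pi_{\phi,\chi})\leq2\,m(\Sigma\rtimes1).\]
It remains to see that $m(\Sigma\rtimes1)\leq2$.

Let $\Lambda$ be a maximal isotropic subspace of $V^\pm\otimes E$. Set $X=\Lambda\cap V^\pm$ and $k=\dim X$. The space $\Lambda/X_E$ carries a non degenerate Hermitian form $h$. The space $X^\perp/X$ is the sum of the quadratic space underlying $h$ and of a line, which is determined by the discriminant. By Witt's theorem, the pair $(k,h)$ determines both the sign $\pm$ and the orbit of $\Lambda$. The reductive part of the stabilizer is $\GL(k,F)\times\mathrm{U}(h)$.

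The character $\omega\circ\sn$ restricts to $\omega\circ\det$ on $\GL(k,F)$. It restricts to $\nu\circ\det$ on $\mathrm{U}(h)$, where $\nu$ is any character of $E^\times$ with $\nu/\nu^\theta=\omega\circ N_{E/F}$. Hence
\[m(\Sigma\rtimes1)\leq\sum_{k,h}\dim\Hom_{\GL(k,F)\times\mathrm{U}(h)}\big(r_{k,n-k}(\Sigma),\ \omega\circ\det\otimes\,\nu\circ\det\big).\]
The composition factors of these Jacquet modules are the representations
\[\big(\mathrm{St}_\rho[y,x]\times\mathrm{St}_{\rho^*}[y',x]\big)\otimes\big(\mathrm{St}_\rho[-x',y-1]\times\mathrm{St}_{\rho^*}[-x',y'-1]\big).\]
Each occurs once, and each is irreducible and generic.

By \cite[Propositions 11 and 12]{Fli}, the first factor has at most one equivariant linear form up to scalars. It has none unless its twist by $\mu^{-1}$ is conjugate self-dual. This forces $y=y'=-x$ or $y=y'=x+1$.

In these two cases, the twist of the second factor by $\nu^{-1}$ has the form $\Sigma_1\times\Sigma_1^\theta$, with $\Sigma_1$ essentially square-integrable and $\Sigma_1\not\simeq\Sigma_1^\theta$. By \cite[Theorem 0.2]{FLO}, its multiplicities for the two Hermitian forms $h$ add up to $1$. So $m(\Sigma\rtimes1)\leq2$.
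\end{proof}

\begin{thm}\label{stable}
Let $\phi$ be a discrete parameter. Then $M(\phi)=2^{r_0+r_1}$ if $\phi$ is $\omega$-orthogonal, and $M(\phi)=0$ otherwise.
\end{thm}
\begin{proof}
By Proposition \ref{GL}, we may assume that $\phi=\phi_0\oplus\bigoplus_{i=1}^{r_1}\phi_{\rho_i,a_i}$, where $\phi_0$ is the sum of $r_0$ irreducible $\omega$-orthogonal representations. Then $M(\phi_0)=2^{r_0}$, and Proposition \ref{positivity} gives $M(\phi)\geq2^{r_0+r_1}$.

Choose large distinct integers $a'_i\equiv a_i\pmod2$, so that $\phi^+=\phi\oplus\bigoplus_i\phi_{\rho_i,a'_i}$ is a discrete parameter. Proposition \ref{positivity} and Lemmas \ref{factorization} and \ref{upper} give
\[2^{r_1}M(\phi)\leq M(\phi^+)=M(\phi_0)\prod_{i=1}^{r_1}M(\phi_{\rho_i,a_i}\oplus\phi_{\rho_i,a'_i})\leq2^{r_0}4^{r_1}.\]
This is the reverse inequality.
\end{proof}

\section{Distinguished discrete series of $\Mp(2n,E)$}

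We return to an $F$-form $H$ of $G$, and we take for $\omega$ the character attached to it in Section \ref{forms}. For a discrete parameter $\phi$ and $s\in A_\phi$ we set
\[\chi_H(s)=\epsilon(1/2,\phi''_s,\psi)\ \omega(-\delta^2)^{\dim\phi''_s/2}.\]
Symplectic root numbers are signs, so $\chi_H$ is a character of $A_\phi$.

\begin{prop}\label{endoscopic}
For $s\in A_\phi$, one has
\[\sum_\chi\chi(s)\,m_H(\tau_{\phi,\chi})=\chi_H(s)\,M(\phi'_s)M(\phi''_s).\]
\end{prop}
\begin{proof}
Insert (\ref{Mp relation}) in Theorem \ref{character formula}. Elliptic tori transfer to all inner forms, and $H^1(F,H)$ is trivial. So the classes of $H$ above any $P\in\PP_n(F)_\el$ form a torsor under $H^1(F,U_P)$.

By Proposition \ref{splitting}, $\beta$ takes the same value $\omega(P(-1))$ on all these classes. The cocycle property therefore applies. By Lemma \ref{separated}, the sum of the $\Delta(P',P'';t)$ over these classes vanishes unless $P',P''\in F[X]$.

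Suppose that $P',P''\in F[X]$. Then $\Delta_0(P',P'')=1$, again by Lemma \ref{separated}. The decomposition $W=\ker P'(t)\oplus\ker P''(t)$ is $J$-stable. Applying Proposition \ref{splitting} to both summands gives
\[\Delta(P',P'';t)=\omega(P'(-1))\ \epsilon_H^{\deg P''/2}\,\omega(P''(1))\]
for each of the $2^{r(P')+r(P'')}$ classes. We integrate over $P'$ and $P''$, after the measure preserving substitution $P''(X)\mapsto P''(-X)$.
\end{proof}

\begin{thm}\label{main}
Let $H$ be any $F$-form of $\Sp(2n,E)$, and let $\tau_{\phi,\chi}$ be a genuine discrete series of $\Mp(2n,E)$, labelled with respect to a character $\psi$ trivial on $F$. Then
\[\dim\Hom_H(\tau_{\phi,\chi},\C)=\begin{cases}2^{r_0}&\text{if $\phi$ is $\omega$-orthogonal and $\chi=\chi_H$ on $A_\phi^*$,}\\ 0&\text{otherwise.}\end{cases}\]
In particular, the packet of an $\omega$-orthogonal parameter has exactly $2^{r_1}$ distinguished members.
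\end{thm}
\begin{proof}
By Proposition \ref{endoscopic} and Fourier inversion,
\[m_H(\tau_{\phi,\chi})=2^{-r}\sum_{s\in A_\phi}\chi(s)\chi_H(s)M(\phi'_s)M(\phi''_s).\]
If $\phi$ is not $\omega$-orthogonal, then $\phi'_s$ and $\phi''_s$ are never both $\omega$-orthogonal. All terms then vanish by Theorem \ref{stable}.

If $\phi$ is $\omega$-orthogonal, the same theorem shows that $M(\phi'_s)M(\phi''_s)$ equals $2^{r_0+r_1}$ for $s\in A_\phi^*$, and $0$ for the other $s$. The result follows from $|A_\phi^*|=2^{r_0+r_1}$ and $r=r_0+2r_1$.
\end{proof}

For the standard split form the root numbers disappear.

\begin{cor}\label{split}
The representation $\tau_{\phi,\chi}$ is $\Sp(2n,F)$-distinguished if and only if the following conditions hold:
\begin{enumerate}
\item $\phi$ is conjugate-orthogonal;
\item $\chi$ has the sign $+1$ at every $\theta$-invariant summand;
\item $\chi$ has equal signs at $\phi_i$ and $\phi_i^\theta$ for all $i$.
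\end{enumerate}
The multiplicity is then $2^{r_0}$, where $r_0$ is the number of $\theta$-invariant summands of $\phi$.
\end{cor}
\begin{proof}
Here $\omega=1$. If $\phi$ is conjugate-orthogonal and $s\in A_\phi^*$, then $\phi''_s$ is conjugate-orthogonal. As $\psi$ is trivial on $F$, its root number is $1$ by \cite[Proposition 5.2]{GGP}. So $\chi_H$ is trivial on $A_\phi^*$.
\end{proof}

\begin{rem}
For $n=1$, Corollary \ref{split} is \cite[Theorem 1.3(i)]{Lu}. The twist by $\delta$ in that statement comes from the use of an additive character which factors through the trace.

For other forms the root numbers remain. Suppose for example that $-1$ is not a norm from $E$, and take $c=\delta^2$. Then $H$ is quaternionic, $\omega=\eta$ and $\epsilon_H=1$. Theorem \ref{main} says that $\tau_{\phi,\chi}$ is $H$-distinguished exactly when $\phi$ is conjugate-symplectic and $\chi(s)=\epsilon(1/2,\phi''_s,\psi)$ for all $s\in A_\phi^*$.
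\end{rem}

\end{document}
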